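\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\ini}{in}
\newcommand{\KK}{\mathbb K}
\newcommand{\B}{\mathcal B}
\newcommand{\wb}{\mathbf w}

\title{Toric degenerations of Grassmannians and flag varieties\\ from matching fields and pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the coherent matching fields with values in $\{\mathrm{id},(12)\}$ that give toric degenerations of a Grassmannian or of the full flag variety. They are exactly those with a quadratically generated ideal, and exactly those whose associated permutation avoids an explicit family of patterns of length eight. In particular, all block diagonal matching fields give toric degenerations, whatever the number and sizes of the blocks. This answers a question of Higashitani and Ohsugi. We obtain a non-hexagonal matching field for $\Gr(3,9)$ that gives no toric degeneration, and we show that for $k\ge6$ no finite list of forbidden restrictions characterizes the coherent matching fields giving toric degenerations of $\Gr(k,n)$. We also determine which Schubert varieties inherit the degenerations in our classification.
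\end{abstract}

\section{Introduction}

A toric degeneration lets one read invariants of a projective variety from a polytope. For the Grassmannian $\Gr(k,n)$, a natural way to look for one is to weight the entries of a generic $k\times n$ matrix so that each maximal minor has a single initial term. The resulting choice of terms is a \emph{coherent matching field} in the sense of Sturmfels and Zelevinsky \cite{SZ}. We call it \emph{toric} if the minors form a SAGBI basis, in which case the chosen terms parametrize a toric degeneration. The diagonal matching field is toric and gives the Gelfand--Cetlin degeneration \cite[Chapter~14]{MS05}. Speyer and Sturmfels \cite{SS} found a matching field for $\Gr(3,6)$ that is not toric.

\medskip

Mohammadi and Shaw \cite{MS19} showed that a toric $3\times n$ matching field is \emph{non-hexagonal}, which is a condition on its restrictions to six columns. They proved the converse when the matching field ideal is quadratically generated, and they introduced the block diagonal matching fields. Clarke and Mohammadi proved that, with two blocks, these have quadratically generated ideals and are toric for all Grassmannians \cite[Theorems~4.1 and~4.3]{CM20} and flag varieties \cite{CM21}. Higashitani and Ohsugi \cite{HO} treated Grassmannians when all inner blocks have size at most two, where they also found quadratic Gr\"obner bases. They asked whether every block diagonal matching field is toric \cite[Question~5.7]{HO}; see also \cite{Kow,HK}.

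The strongest result in this direction is due to Clarke, Mohammadi and Zaffalon \cite{CMZ}. They attach to each permutation $\sigma$ a matching field $B^\sigma$ with values in $\{\mathrm{id},(12)\}$. Using combinatorial mutations, as in \cite{CHM}, they show that $B^\sigma$ is toric if $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$. Higashitani and Kowaki \cite{HK} study a different generalization, in which a later row of the weight matrix is permuted.

\medskip

In this paper we settle the problem for every permutation. We describe the permutation by a total order $\prec$ on $[n]$. Call two integers $z\prec z'$ a \emph{trapped pair} if each of the three segments into which they cut the order contains an integer smaller than both and an integer larger than both. We prove that, for $k\geq3$, the matching field of $\prec$ is toric for $\Gr(k,n)$ if and only if $([n-k+2],\prec)$ has no trapped pair, and that this is also equivalent to quadratic generation (Theorem~\ref{thm:main}). A similar criterion holds for the flag variety (Theorem~\ref{thm:flag}). Block diagonal orders have no trapped pairs, so the question of Higashitani and Ohsugi has a positive answer.

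\medskip

One might hope that excluding hexagons, or finitely many further configurations, characterizes all toric matching fields. Kowaki \cite{Kow} notes that no non-hexagonal $3\times n$ matching field was known whose ideal is not quadratically generated. Example~\ref{ex:39} provides one, and it is not toric. Moreover, for each $k\ge 6$ we construct non-toric matching fields whose failure appears only in arbitrarily high degree and on arbitrarily many columns (Theorem~\ref{thm:infinite}). We do not classify all coherent matching fields, and we leave open whether a finite list of obstructions exists for $k=3,4,5$.

\medskip

As in \cite{MS19,CM20}, we deduce the SAGBI property from quadratic generation and a count in degree two. To disprove it we compute the term that survives when two initial monomials cancel, as is done in degree two in \cite{HK}. The new ingredient is a description of the obstructions to quadratic generation as closed walks. It rests on height functions with local moves, a device familiar from the theory of tilings \cite{Thu}.

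\medskip

In \S\ref{sec:prelim} we fix notation and define banded matching fields, a class containing all the fields we study. The combinatorial work is done in \S\ref{sec:tableaux}, whose central result is Proposition~\ref{prop:circuit}. The main theorems are proved in \S\ref{sec:gr}. In \S\ref{sec:schubert} we apply them to Schubert varieties.

\section{Preliminaries}\label{sec:prelim}

We work over an arbitrary field $\KK$ and write $[n]=\{1,\dots,n\}$.

\subsection{Grassmannians, flag varieties and Schubert varieties}

Let $X=(x_{r,i})$ be a matrix of variables with $n$ columns. For $I\subset[n]$, let $p_I$ be its minor on the columns $I$ and the first $|I|$ rows. The Pl\"ucker algebra $\mathcal A$ of $\Gr(k,n)$ is generated by the $p_I$ with $|I|=k$. That of the flag variety $\Fl_n$ is generated by the $p_I$ with $0<|I|<n$. In both cases the Pl\"ucker ideal $G\subset\KK[P_I]$ is the kernel of $P_I\mapsto p_I$.

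For a $k$-subset $w=\{w_1<\dots<w_k\}$ of $[n]$, the Schubert variety $X(w)\subset\Gr(k,n)$ has dimension $\sum_r(w_r-r)$. Its ideal is $G_w=G+\langle P_I: I\not\le w\rangle$, where $\le$ is the componentwise order.

\subsection{Matching fields}

A \emph{matching field} $\Lambda$ arranges each index set $I$ as a column $(c_1,c_2,\dots)$. Its \emph{value} at $I$ is the permutation relating this column to the increasing one. The monomial of the column is $x_{1,c_1}x_{2,c_2}\cdots$. We change the signs of the $p_I$ so that this monomial has coefficient $1$ in $p_I$.

A \emph{tableau} $T$ is a multiset of columns of $\Lambda$. We write $P^T$, $p^T$ and $x^T$ for the products of the variables, minors and monomials of its columns. The monomial $x^T$ is the \emph{content} of $T$; it records the multiset of entries in each row. The tableaux with a given content form a \emph{fibre}. The \emph{matching field ideal} $J_\Lambda$ is the kernel of $P^T\mapsto x^T$.

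A \emph{swap} changes two columns of a tableau without changing its content. Tableaux joined by a sequence of swaps are \emph{quadratically equivalent}, and a fibre is \emph{connected} if it is a single equivalence class. Thus $J_\Lambda$ is quadratically generated if and only if all fibres are connected.

The field $\Lambda$ is \emph{coherent} if it is \emph{induced} by a real matrix $M$, meaning that the monomial of each column is the unique term of lowest $M$-weight in its minor. These lowest weights form a weight vector $\wb$ on the $P_I$. By \cite[Lemma~11.3 and Theorem~11.4]{Stu},
\begin{equation}\label{eq:incl}
\ini_\wb(G)\subseteq J_\Lambda ,
\end{equation}
with equality if and only if the $p_I$ form a SAGBI basis, that is, $\ini_M(\mathcal A)$ is spanned by the contents of tableaux. In that case we call $\Lambda$ \emph{toric}. Equality holds in degree $d$ of \eqref{eq:incl} exactly when the number of contents of $d$-column tableaux is $\dim(\KK[P_I]/G)_d$. So being toric does not depend on the choice of $M$. The \emph{diagonal} field, whose columns increase, is toric for $\Gr(k,n)$ and $\Fl_n$ \cite[Theorem~14.11]{MS05}.

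\begin{definition}
Cut the rows $1,\dots,k$ into intervals of size one or two, called \emph{single} and \emph{double bands}, and number them $1,\dots,s$ from the top. For each double band $j$ choose a total order $\prec_j$ on $[n]$. The associated \emph{banded matching field} first writes $I$ increasingly, and then rearranges the two entries in each double band $j$ so that they increase for $\prec_j$.

If rows $1,2$ form the only double band and its order is $\prec$, we denote the field by $\B^\prec$. The same rule, applied to subsets of all sizes, defines $\B^\prec$ for $\Fl_n$.
\end{definition}

Banded fields are coherent. Choose functions $\xi_j\colon[n]\to\mathbb R$ that are strictly increasing for $\prec_j$. For a row $r$ in band $j$ put
\begin{equation}\label{eq:M}
M_{r,i}=\begin{cases}-Cji+\xi_j(i)&\text{if $r$ is the upper row of a double band,}\\ -Cji&\text{otherwise.}\end{cases}
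\end{equation}
For $C\gg0$ this matrix induces the field, by the rearrangement inequality. It also induces $\B^\prec$ for $\Fl_n$.

Conversely, every coherent field with values in $\{\mathrm{id},(12)\}$ is some $\B^\prec$: take a generic matrix $M$ inducing it and order $[n]$ by $M_{1,i}-M_{2,i}$. The field $B^\sigma$ of \cite{CMZ} is $\B^\prec$ with $a\prec b$ if and only if $\sigma(a)>\sigma(b)$.

\begin{example}\label{ex:block}
Cut $[n]$ into intervals, called blocks. Let $\prec$ list the blocks from last to first, each in increasing order. Then $\B^\prec$ is the \emph{block diagonal} matching field of \cite{MS19,HO}. The field $\B_\ell$ of \cite{CM20} is the case $\ell+1\prec\dots\prec n\prec1\prec\dots\prec\ell$.
\end{example}

\begin{definition}\label{def:trap}
Let $\prec$ be a total order on a set $E$ of integers. Elements $z\prec z'$ form a \emph{trapped pair} if $E$ has elements $l_1,l_2,l_3<\min(z,z')$ and $u_1,u_2,u_3>\max(z,z')$ with
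\[
\{l_1,u_1\}\prec z\prec\{l_2,u_2\}\prec z'\prec\{l_3,u_3\}.
\]
The order of $l_i$ and $u_i$ within each brace is arbitrary.
\end{definition}

\section{Matching field tableaux}\label{sec:tableaux}

Throughout this section $\Lambda$ is a banded matching field for $\Gr(k,n)$. We first describe its tableaux by inequalities. We then find the obstructions to connectedness of a fibre, and finally give two tests for the SAGBI property.

\subsection{The arcs of a tableau}

An entry $i$ in band $j$ has \emph{height} $i-j$. A \emph{level} is an element of $\mathbb Z+\frac12$. An \emph{arc} in a double band $j$ is a pair $(a,b)$ with $a\prec_j b$; it \emph{starts} at $a$ and \emph{finishes} at $b$. An arc in a single band is a pair $(a,a)$. The \emph{bottom} and \emph{top} of an arc are the smaller and the larger of the heights of its two ends. An arc \emph{crosses} the levels between its bottom and its top.

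A column of $\Lambda$ is then a choice of one arc in each band such that the top of each arc is at most the bottom of the next. An \emph{arc system} consists of a multiset of $d$ arcs in each band, for some $d$. It has a content in the evident sense, and every tableau gives an arc system with the same content.

Let $\chi_j(m)$ be the number of arcs in band $j$ that cross the level $m$. Let $e_j(m)$ be the number of ends of arcs in band $j$ that lie below $m$, where every arc has two ends. The number $\beta_j(m)=e_j(m)-e_{j+1}(m)$ depends only on the multisets of entries of the bands. We call the arc system \emph{admissible} if
\begin{equation}\label{eq:adm}
\chi_j(m)+\chi_{j+1}(m)\le\beta_j(m)\qquad\text{for all $1\le j<s$ and all levels $m$.}
\end{equation}
An \emph{exchange} replaces two arcs $(a,b),(a',b')$ in a double band by $(a,b'),(a',b)$, provided that these are arcs.

\begin{lemma}\label{lem:arcs}
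An arc system comes from a tableau if and only if it is admissible. Two tableaux whose arc systems are equal, or differ by an exchange, are quadratically equivalent.
\end{lemma}

\begin{proof}
Below $m$, band $j$ has $(e_j(m)-\chi_j(m))/2$ tops and $(e_j(m)+\chi_j(m))/2$ bottoms. So \eqref{eq:adm} says that, below each level, band $j$ has at least as many tops as band $j+1$ has bottoms. Equivalently, the sorted list of tops in band $j$ is termwise at most the sorted list of bottoms in band $j+1$.

A tableau with the given arcs amounts to a bijection, for each $j$, from the arcs of band $j$ to those of band $j+1$, such that the top of each arc is at most the bottom of its image. The first claim follows. If such a bijection has an inversion with respect to the two sorted lists, undoing the inversion gives another such bijection, and this is a swap. Hence all tableaux with the same arcs are equivalent.

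Now consider an exchange, and let $h_1\le h_2\le h_3\le h_4$ be the heights of the four ends involved. Any pairing of them has either bottoms $h_1,h_3$ and tops $h_2,h_4$, or bottoms $h_1,h_2$ and tops $h_3,h_4$. Reversing the exchange if necessary, we may assume that it does not decrease the sorted bottoms and does not increase the sorted tops. Take the two columns containing the old arcs. Their parts in the earlier bands can be attached to the two new arcs in some order, and so can their parts in the later bands. This is a swap realizing the exchange.
\end{proof}

\subsection{Quadratic equivalence of tableaux}

Fix a fibre, and let $E_j$ be the set of entries that occur in band $j$. For a double band we use the following notation, omitting the index $j$ when possible. Write $E_j=\{v_1\prec\dots\prec v_N\}$, and let $h_t$ be the height of $v_t$. Let $o_t$ and $\iota_t$ be the numbers of arcs starting and finishing at $v_t$. The number of arcs $(a,b)$ with $a\prec v_t\prec b$ is
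\[
\omega_t=\sum_{t'<t}o_{t'}-\sum_{t'\le t}\iota_{t'} .
\]
All these numbers depend only on the fibre. We have $\omega_1=\omega_N=0$ and $\omega_t+o_t=\omega_{t+1}+\iota_{t+1}$.

We think of an arc as a path from left to right, and record the heights at which the paths pass each entry. A \emph{profile} $F$ is a choice of a multiset $Y_t$ of $\omega_t$ integers, for every double band and every $t$. We encode $Y_t$ by the nondecreasing function $F_t(m)=|\{y\in Y_t:y<m\}|$ on levels. With $[\,\cdot\,]$ denoting the indicator of a condition, put
\[
V_t(m)=F_t(m)+o_t[h_t<m]-F_{t+1}(m)-\iota_{t+1}[h_{t+1}<m],\qquad c_j(m)=\sum_{t=1}^{N-1}|V_t(m)| .
\]
For a single band put $c_j=0$. Summing the $V_t(m)$ shows that $c_j(m)\equiv e_j(m)\pmod 2$. The profile is \emph{admissible} if
\begin{equation}\label{eq:admF}
c_j(m)+c_{j+1}(m)\le\beta_j(m)\qquad\text{for all $1\le j<s$ and all levels $m$.}
\end{equation}
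The two sides of \eqref{eq:admF} have the same parity. Two profiles differ by a \emph{step} if they differ by $1$ in a single value $F_t(m)$. Two admissible profiles are \emph{equivalent} if they are joined by steps through admissible profiles.

\begin{lemma}\label{lem:profile}
If all admissible profiles of a fibre are equivalent, then the fibre is connected.
\end{lemma}

\begin{proof}
We regard the elements of multisets as labelled. A \emph{wiring} of a profile consists of a bijection
\[
Y_t\sqcup\{o_t\text{ copies of }h_t\}\longrightarrow Y_{t+1}\sqcup\{\iota_{t+1}\text{ copies of }h_{t+1}\}
\]
for every double band and every $t<N$. The matched pairs are the \emph{wires} in gap $t$. Following the wires gives an arc system with the content of the fibre, in which $\chi_j(m)$ is at most the number of wires of band $j$ crossing $m$. Interchanging the right ends of two wires in one gap performs an exchange.

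Call a wiring \emph{sorted} if in each gap it matches two weakly increasing listings term by term. Then exactly $|V_t(m)|$ wires in gap $t$ cross $m$. So a sorted wiring of an admissible profile gives an admissible arc system. Any two sorted wirings are joined through sorted wirings by transposing equal elements of the listings. By Lemma~\ref{lem:arcs}, an admissible profile therefore determines a quadratic equivalence class of tableaux.

A step moves one element of some $Y_t$ between $m-\frac12$ and $m+\frac12$. In both adjacent gaps, list this element after all other elements below $m$ and before all other elements above $m$. This gives a wiring that is sorted for both profiles. So equivalent profiles determine the same class.

It remains to see that every class arises. Given a tableau, let each of its arcs $(a,b)$ contribute the height of $a$ to $Y_t$ whenever $a\prec v_t\prec b$. This gives a profile and a wiring in which exactly $\chi_j(m)$ wires of band $j$ cross $m$. While some gap has wires $y\mapsto y'$ and $\tilde y\mapsto\tilde y'$ with $y<\tilde y$ and $y'>\tilde y'$, interchange their right ends. This never increases the number of wires crossing a level, so all the arc systems that occur are admissible. The process ends with a sorted wiring. Hence $c_j\le\chi_j$, the profile is admissible, and it determines the class of the given tableau.
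\end{proof}

\begin{definition}
A \emph{leg} consists of a double band $j$, a \emph{mark} $z\in E_j$, and an initial and a final level lying on opposite sides of the height of $z$. It \emph{ascends} if the final level is the larger one, and \emph{descends} otherwise. Its \emph{range} is the set of levels from the initial to the final one, inclusive. A \emph{circuit} is a nonempty cyclic sequence of legs with the following properties.
\begin{itemize}
\item[(C1)] Each leg begins at the final level of the previous leg, and their bands are equal or adjacent.
\item[(C2)] On each side of the mark of a leg in $(E_j,\prec_j)$ there is an entry above its whole range and an entry below its whole range.
\item[(C3)] Suppose that an ascending and a descending leg lie in the same band $j$ and that both ranges contain $m$. Then the closed interval of $(E_j,\prec_j)$ between their marks has an entry above $m$ and an entry below $m$.
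\end{itemize}
\end{definition}

By (C3), no mark in a band is used in both directions. The reverse of a circuit is a circuit.

\begin{proposition}\label{prop:circuit}
Every disconnected fibre has a circuit.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:profile} there are inequivalent admissible profiles $F$ and $F'$. Put $D=F'-F$, and choose the pair so that the distance $\sum|D_t(m)|$ is minimal, the sum being over all double bands, indices and levels. Primed symbols $V'$ and $c'$ refer to $F'$.

\medskip
\textbf{Claim 1.} \emph{Let $U\subset[N]$ be an interval such that all $h_t$ with $t\in U$ lie on the same side of a level $m$. Then $D_t(m)$ does not take both signs on $U$. If $U$ contains $1$ or $N$, then $D_t(m)=0$ on $U$.}

Negating all heights in the band preserves steps and reflects the function $c_j$. We will only use steps that do not increase $c_j$, so we may assume that $h_t>m$ on $U$. Then $V_t(\mu)=F_t(\mu)-F_{t+1}(\mu)$ whenever $\mu\le m$ and $t,t+1\in U$. The function
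\[
K(\mu)=\max\Bigl(\min_{t\in U}F_t(\mu),\ \min_{t\in U}F'_t(\mu)\Bigr)
\]
is nondecreasing. We replace $F_t(\mu)$ by $\min(F_t(\mu),K(\mu))$ for all $t\in U$ and $\mu\le m$, treating the levels in increasing order, as follows.

Suppose that the maximum of $F_t(\mu)$ on $U$ exceeds $K(\mu)$. Since the minimum is at most $K(\mu)$, the maximum is attained at some $t$ that has a neighbour in $U$ with a smaller value. Lower $F_t(\mu)$ by one. This is a step, because $F_t(\mu-1)\le K(\mu-1)\le K(\mu)$ already holds. One of $|V_{t-1}(\mu)|$ and $|V_t(\mu)|$ drops by one, so $c_j(\mu)$ does not increase. Thus the truncated profile is equivalent to $F$.

Truncate $F'$ in the same way, using the same $K$. No $|D_t(\mu)|$ increases, so by minimality none decreases. Hence
\begin{equation}\label{eq:K}
\max(F_t(m),F'_t(m))\le K(m)\qquad\text{whenever $t\in U$ and $D_t(m)\ne0$.}
\end{equation}
If $D_t(m)>0>D_{t'}(m)$ with $t,t'\in U$, then
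\[
K(m)\le\max(F_t(m),F'_{t'}(m))<\max(F'_t(m),F_{t'}(m)),
\]
contradicting \eqref{eq:K}. If $U$ contains $1$ or $N$, then $K=0$, and \eqref{eq:K} gives $D_t(m)=0$. This proves Claim~1.

\medskip
A \emph{site} is a triple $(j,t,m)$ with $D_t(m)\neq0$ in band $j$; necessarily $1<t<N$. Let $\varepsilon$ be the sign of $D_t(m)$. The site is \emph{free} if adding $\varepsilon$ to $F_t(m)$ leaves $F_t$ nondecreasing. It is \emph{cheap} if
\[
\varepsilon V_{t-1}(m)>0\qquad\text{or}\qquad\varepsilon V_t(m)<0 .
\]
Adding $\varepsilon$ to $F_t(m)$ does not increase $c_j(m)$ at a cheap site, and increases it by $2$ at any other site.

\medskip
\textbf{Claim 2.} \emph{A free site $(j,t,m)$ is not cheap, and there is a cheap site at level $m$ in band $j$ or in an adjacent band.}

The step at a free site brings $F$ closer to $F'$, so by minimality it violates \eqref{eq:admF}. Hence the site is not cheap. By parity, the violated inequality is an equality for $F$. So for some $j'=j\pm1$,
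\begin{equation}\label{eq:tight}
c_j(m)+c_{j'}(m)\ge c'_j(m)+c'_{j'}(m).
\end{equation}
Consider a double band with no cheap site at level $m$, and omit $m$ from the notation. If $D_t>D_{t+1}$, then $D_t>0$ or $D_{t+1}<0$, and either inequality forces $V_t\ge0$. Similarly $D_t<D_{t+1}$ forces $V_t\le0$. Since $V'_t=V_t+D_t-D_{t+1}$, we get
\[
|V'_t|=|V_t|+|D_t-D_{t+1}| .
\]
So $c'\ge c$ in this band. As $D_1=0$, the inequality is strict if the band has a site at level $m$. If neither $j$ nor $j'$ had a cheap site at level $m$, this would contradict \eqref{eq:tight}. This proves Claim~2.

\medskip
\textbf{Claim 3.} \emph{For each site $(j,t,m)$ of sign $\varepsilon$ there is a free site $(j,t,m')$ such that $\varepsilon(m'-m)\ge0$ and $D_t$ has sign $\varepsilon$ at all levels from $m$ to $m'$. If $(j,t,m)$ is cheap, then $h_t$ lies between $m$ and $m'$.}

Move from $m$ in the direction $\varepsilon$ to the last level $m'$ with $F_t(m')=F_t(m)$. It exists because $0\le F'_t(m)\le\omega_t$. The first assertion follows from the monotonicity of $F'_t$. If $h_t$ is not between $m$ and $m'$, then both $F_t$ and $[h_t<\cdot\,]$ are constant on these levels. So $V_{t-1}$ is nondecreasing and $V_t$ is nonincreasing there. If $(j,t,m)$ were cheap, then the free site $(j,t,m')$ would be cheap, contradicting Claim~2. This proves Claim~3.

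\medskip
Since $D\ne0$, Claims 3 and 2 give a cheap site. From a cheap site $(j,t,m)$, Claim~3 gives a leg from $m$ to $m'$ with mark $v_t$, and Claim~2 gives a new cheap site at level $m'$. There are finitely many sites, so repeating this produces a cyclic sequence of legs satisfying (C1). On the range of each leg, $D_t$ is positive if the leg ascends and negative if it descends. Therefore (C3) follows from the first part of Claim~1. Property (C2) follows from the second part, applied to $U=[1,t]$ and $U=[t,N]$ at the highest and at the lowest level of the range.
\end{proof}

\begin{lemma}\label{lem:trap}
If a fibre of $\B^\prec$ is disconnected, then $(E_1,\prec)$ has a trapped pair.
\end{lemma}

\begin{proof}
Take a circuit with as few legs as possible. All its legs lie in band $1$. Choose a leg with the highest mark $z$. After reversing the circuit if necessary, this leg ascends, say from $m_0$ to $m_1$. The next leg begins above all marks, so it descends from $m_1$ to some level $m_2$. Its mark $z'$ differs from $z$, so $z'<z$.

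Suppose that $m_0$ is above $z'$. Then we may replace the two legs by one descending leg from $m_0$ to $m_2$ with mark $z'$. Its range lies in that of the old descending leg, so (C1)--(C3) still hold. This contradicts minimality.

Hence $\mu=\max(m_0,m_2)$ is below both marks, $m_1$ is above both, and both ranges contain $\mu$ and $m_1$. Now (C3) at these two levels gives $l_2$ and $u_2$ in Definition~\ref{def:trap}, and (C2) gives $l_1,u_1,l_3,u_3$.
\end{proof}

\subsection{Testing the SAGBI property}

\begin{lemma}\label{lem:two}
Prescribe the multiset of entries in each band. The number of contents of two-column tableaux with these entries is independent of the orders $\prec_j$. Consequently, $\ini_\wb(G)$ contains all quadrics of $J_\Lambda$.
\end{lemma}

\begin{proof}
In a single band, or in a double band with a repeated entry, there is at most one way to form two arcs, and $\chi_j$ does not depend on the order.

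Consider a double band with entries $a\prec b\prec c\prec d$. Its three pairings give two contents, with upper row $\{a,c\}$ or $\{a,b\}$. The pairing that joins the two lowest entries has $\chi_j=0$ between the second and third heights. The other two pairings have $\chi_j=2$ there, and all three agree at the remaining levels. So exactly one of the two contents can be realized with the smaller function $\chi_j$, and the other only with the larger one.

By Lemma~\ref{lem:arcs}, the contents of tableaux thus correspond to the ways of choosing the smaller or the larger function in each such band so that \eqref{eq:adm} holds. This description does not involve the orders. The usual orders give the diagonal field, so \eqref{eq:incl} is an equality in degree two.
\end{proof}

For an arc $(a,b)$ in a double band with rows $r,r+1$, put $y_{ab}=x_{r,b}\,x_{r+1,a}/(x_{r,a}\,x_{r+1,b})$. Multiplying a content by $y_{ab}$ moves one copy of $a$ to the lower row of the band and one copy of $b$ to the upper row.

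\begin{lemma}\label{lem:reverse}
Let $T,T'$ lie in one fibre, and let $a\prec_j b$ be consecutive in $(E_j,\prec_j)$. Suppose that the arc $(a,b)$ occurs once in band $j$ of $T$ and does not occur in band $j$ of $T'$. If $\Lambda$ is toric, then $x^Ty_{ab}$ is the content of a tableau. The same holds for the field $\B^\prec$ of $\Fl_n$.
\end{lemma}

\begin{proof}
In \eqref{eq:M}, choose each $\xi_i$ to increase by $1$ between consecutive elements of $E_i$, except that $\xi_j(b)-\xi_j(a)=\frac12$. The initial form of $p^T$ for the part of \eqref{eq:M} proportional to $C$ is $x^T\prod_e(1-y_e)$, where $e$ runs over the arcs of $T$ in double bands. The same holds for $T'$. Now $y_{ab}$ has weight $\frac12$, and all other $y_e$ have weight at least $1$. So for $C\gg0$ we have $\ini_M(p^T-p^{T'})=-x^Ty_{ab}$. If $\Lambda$ is toric, this monomial is a content.
\end{proof}

\section{Toric degenerations of Grassmannians and flag varieties}\label{sec:gr}

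We now prove the classification. It contains \cite[Theorems~4.1 and~4.3]{CM20} as a special case.

\begin{theorem}\label{thm:main}
Let $3\le k\le n$ and let $\prec$ be a total order on $[n]$. For the matching field $\B^\prec$ of $\Gr(k,n)$ the following are equivalent.
\begin{itemize}
\item[(a)] The field is toric, that is, the maximal minors form a SAGBI basis.
\item[(b)] The ideal $\ini_\wb(G)$ is prime.
\item[(c)] The ideal $J_{\B^\prec}$ is quadratically generated.
\item[(d)] The ordered set $([n-k+2],\prec)$ has no trapped pair.
\end{itemize}
\end{theorem}

\begin{proof}
The entries of the first two rows lie in $[n-k+2]$, so (d) implies (c) by Lemma~\ref{lem:trap}. By Lemma~\ref{lem:two}, (c) implies (a). Clearly (a) implies (b).

Assume (b). The columns with rows $3,\dots,k$ as large as possible form, after relabelling, the diagonal field of $\Gr(2,n-k+2)$. The columns containing $1$ and $2$ form the diagonal field of $\Gr(k-2,n-2)$. These two families vary in disjoint sets of rows. So the exponent vectors of all columns span an affine space of dimension at least $2(n-k)+(k-2)(n-k)=\dim\Gr(k,n)$. Hence the inclusion \eqref{eq:incl} of prime ideals cannot be strict, and (a) holds.

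It remains to show that (a) implies (d). Take a trapped pair in $[n-k+2]$, with the notation of Definition~\ref{def:trap}. Put $\mu=\min(z,z')$, $\nu=\max(z,z')+1$ and $\tau=n-k+3$. Consider the tableaux
\begin{equation}\label{eq:TT}
T=\begin{array}{|cccccc|}\hline
l_1&z&u_1&l_2&u_2&z'\\ z&l_2&u_2&l_3&z'&u_3\\ \nu&\nu&\tau&\mu&\tau&\tau\\ \hline
\end{array}\,,\qquad
T'=\begin{array}{|cccccc|}\hline
l_1&u_1&z&l_2&z'&u_2\\ l_2&z&u_2&z'&l_3&u_3\\ \mu&\tau&\tau&\nu&\nu&\tau\\ \hline
\end{array}\,,
\end{equation}
where a column with third entry $c$ continues with $c+1,\dots,c+k-3$. They have the same content. Write $\{l_1,u_1\}=\{e\prec f\}$. The arc $(f,z)$ occurs once in one of these tableaux and not in the other. If (a) holds, Lemma~\ref{lem:reverse} gives a tableau whose first three rows are, as multisets,
\[
\{e,z,z,l_2,u_2,z'\},\qquad\{f,l_2,u_2,z',l_3,u_3\},\qquad\{\mu,\nu,\nu,\tau,\tau,\tau\}.
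\]
In it, the arc finishing at $f$ must be $(e,f)$, which uses $l_1$ and $u_1$. The column with third entry $\mu$ must then have the arc $(l_2,l_3)$. So the arc starting at $z'$ is $(z',u_3)$. The two copies of $u_2$ lie in two further columns. Thus four columns contain some $u_i$ in their first two rows. Since $u_i\ge\nu$, each of them needs third entry $\tau$. There are only three copies of $\tau$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:flag}
Let $n\ge4$, and extend a total order $\prec$ on $[n]$ to $[n+1]$ by placing $n+1$ last. For the matching field $\B^\prec$ of $\Fl_n$ the following are equivalent: the field is toric; its ideal is quadratically generated; $([n+1],\prec)$ has no trapped pair.
\end{theorem}

\begin{proof}
Extend the order further by $n+1\prec n+2\prec\dots\prec 2n-2$. Pad each column to length $n-1$ by writing $n+r-1$ in every empty row $r$. This identifies the tableaux for $\Fl_n$ with those tableaux of $\B^\prec$ for $\Gr(n-1,2n-2)$ whose entries lie in $[n+1]$ in the first band, and in $[n]\cup\{n+r-1\}$ in each row $r\ge3$. This condition involves only the entries of the bands, and the identification preserves fibres and swaps.

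By Lemma~\ref{lem:trap}, the absence of trapped pairs therefore implies quadratic generation. By Lemma~\ref{lem:two}, there are as many two-column contents as for the diagonal field of $\Fl_n$. So quadratic generation implies that the field is toric.

Finally, suppose that there is a trapped pair. Of its eight elements only $u_3$ can equal $n+1$. Take the three rows displayed in \eqref{eq:TT} with $\tau=n+2$, and delete all entries larger than $n$. This gives two tableaux for $\Fl_n$ with the same content. If the field is toric, Lemma~\ref{lem:reverse} applies to them. Padding the resulting tableau gives the same contradiction as in Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:block}
Every block diagonal matching field, with any number of blocks of any sizes, has a quadratically generated ideal and gives a toric degeneration of every Grassmannian and every partial flag variety.
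\end{corollary}

\begin{proof}
The ideals of a partial flag variety are sums of multigraded components of those of $\Fl_n$, so it suffices to treat $\Fl_n$. For $n\le3$ the field is diagonal up to relabelling. For $n\ge4$ we apply Theorem~\ref{thm:flag} to the order of Example~\ref{ex:block}.

A trapped pair would give $l_1\prec z\prec u_2\prec z'$ in $[n]$. Since $l_1<z<u_2$, these three elements lie in one block. Since $u_2\prec z'$ and $z'<u_2$, the element $z'$ lies in a block of smaller integers. Then $z'<l_1$, a contradiction.
\end{proof}

\begin{remark}
The hypothesis of \cite{CMZ} says that no element has a smaller integer on each side and a larger integer before it. This is stronger than having no trapped pair, and it fails as soon as an inner block has three elements.

The absence of trapped pairs is the avoidance of $2\cdot(3!)^2\cdot2^3=576$ patterns of length eight. Hence, for $k\ge3$, all the fields $\B^\prec$ of $\Gr(k,n)$ are toric if and only if $n-k\le5$. A fixed pattern is avoided by only exponentially many permutations \cite{MT}. So at most $c^{\,n-k+2}$ of the $(n-k+2)!$ fields $\B^\prec$ are toric, for an absolute constant $c$.
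\end{remark}

\begin{example}\label{ex:39}
In the order $1\prec6\prec4\prec2\prec7\prec5\prec3\prec8\prec9$ the pair $4,5$ is trapped in $[8]$. The field $\B^\prec$ of $\Gr(3,9)$ is induced by
\[
\begin{bmatrix}1&4&7&3&6&2&5&8&9\\0&0&0&0&0&0&0&0&0\\90&80&70&60&50&40&30&20&10\end{bmatrix}.
\]
By Theorem~\ref{thm:main} it is not toric, and its ideal is not quadratically generated. A coherent $3\times n$ matching field is non-hexagonal if and only if \eqref{eq:incl} is an equality in degree two \cite[\S3]{MS19}. So this field is non-hexagonal, by Lemma~\ref{lem:two}. The hypothesis of quadratic generation in \cite[Theorem~1.3]{MS19} therefore cannot be dropped.
\end{example}

For the fields $\B^\prec$, a failure of the SAGBI property is always visible in degree six. We now show that no such bound holds in general. The \emph{restriction} of a matching field to $S\subset[n]$ consists of its columns with entries in $S$.

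\begin{theorem}\label{thm:infinite}
Let $k\ge6$, $r\ge2$ and $n=5r+k+8$. There is a coherent matching field $\Lambda$ for $\Gr(k,n)$ that is not toric, although
\begin{itemize}
\item[(i)] its restriction to every subset of $[n]$ with fewer than $r$ elements is toric, and
\item[(ii)] $\ini_\wb(G)$ and $J_\Lambda$ agree in all degrees less than $r/2$.
\end{itemize}
In particular, no finite list of forbidden restrictions characterizes the toric fields among the coherent matching fields with $k$ rows.
\end{theorem}

\begin{proof}
We take three double bands, followed by $k-6$ single bands. We lower all heights by $3$, which changes nothing in \S\ref{sec:tableaux}, and name the entry $i$ of band $j$ by its new height $i-j-3$. Put $R=5r$. Each of the following \emph{words} has the form $(l,u,z,l',u')$ with $l<l'<z<u<u'$, and we call $z$ its \emph{centre}:
\[
\begin{array}{ll}
\text{band 1:}& W_i=(5i-4,\,5i+3,\,5i,\,5i-3,\,5i+4)\quad(1\le i\le r),\\
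\text{band 2:}& W_0=(0,5,2,1,6),\qquad W_{r+1}=(R+1,\,R+5,\,R+4,\,R+2,\,R+6),\\
\text{band 3:}& W_*=(0,\,R+5,\,5,\,1,\,R+6).
\end{array}
\]
Let $\Lambda$ be the banded field with the orders below. Outside the words, the entries appear in increasing order.
\[
\begin{array}{ll}
\prec_1:&\dots,\,0,\,3,\,4,\,W_1,\,W_2,\dots,W_r,\,R+1,\,R+2,\,R+5,\dots\\
\prec_2:&\dots,\,-1,\,W_0,\,3,\,4,\,7,\,8,\dots,R,\,R+3,\,W_{r+1},\,R+7,\dots\\
\prec_3:&\dots,\,-1,\,2,\,3,\,4,\,W_*,\,6,\,7,\dots,R+4,\,R+7,\dots
\end{array}
\]

\textbf{Step 1: every circuit is long.} In these orders, an entry that is not a centre is either higher than everything before it or lower than everything after it. The highest entry before a centre is the letter $u$ of its word, and the lowest entry after it is $l'$. By (C2), every leg of a circuit has a centre as its mark, and its range lies in the interval $(l',u)$ of that word.

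The centre of any one of $W_0,\dots,W_{r+1}$ lies in the interval $(l',u)$ of none of the others. A circuit that crosses a height does so in both directions, whereas each mark is used in only one direction. So every circuit has a leg belonging to $W_*$. The two neighbours of this leg cannot belong to $W_*$, since they would have the opposite direction. By (C1) they lie in band $2$. Thus one end of the leg is below $5$, and the other lies in $(R+2,R+5)$.

This leg therefore crosses all the heights $5,10,\dots,R$. The circuit can cross $5i$ in the opposite direction only by a leg of $W_i$. By Proposition~\ref{prop:circuit}, every disconnected fibre has $|E_1|\ge r$, and so its tableaux have at least $r/2$ columns. Restrictions of $\Lambda$ are again banded, and their fibres are fibres of $\Lambda$. Now (i) and (ii) follow from Lemma~\ref{lem:two}.

\medskip
\textbf{Step 2: two tableaux with the same content.} A word carries two triples of arcs with the same content,
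\[
A=\{(l,l'),(u,z),(z,u')\}\qquad\text{and}\qquad A'=\{(l,z),(z,l'),(u,u')\}.
\]
Let $\Gamma$ use $A$ on $W_0,\dots,W_{r+1}$ and $A'$ on $W_*$. Let $\Gamma'$ make the opposite choice on every word. Add the following \emph{filler} arcs to both, so that each band has $3r+3$ arcs:
\begin{itemize}
\item in band 1, three copies of $(-3,-2)$;
\item in band 2, the arc $(-2,-1)$ and the arcs $(\theta,\theta+1)$ with $7\le\theta\le R-1$ and $\theta\equiv0,2,4\pmod5$;
\item in band 3, the arc $(R+7,R+8)$ and $3r-1$ copies of $(R+4,R+7)$;
\item in each single band, $3r+3$ copies of $(R+8,R+8)$.
\end{itemize}
The sorted tops of band 1 and bottoms of band 2 are listed below. A bracket is repeated for $i=1,\dots,r-1$, and $\theta_i=5i+5$ except that $\theta_{r-1}=R+1$.
\[
\begin{array}{lllll}
\Gamma&\text{tops}&-2,-2,-2,2,&[5i+2,\ 5i+3,\ 5i+4],&R+3,\ R+4\\
&\text{bottoms}&-2,0,2,2,&[5i+2,\ 5i+4,\ \theta_i],&R+4,\ R+4\\[3pt]
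\Gamma'&\text{tops}&-2,-2,-2,5,&[5i,\ 5i+4,\ 5i+5],&R,\ R+4\\
&\text{bottoms}&-2,0,1,5,&[5i+2,\ 5i+4,\ \theta_i],&R+2,\ R+5
\end{array}
\]
The sorted tops of band 2 and bottoms of band 3 are:
\[
\begin{array}{lllll}
\Gamma&\text{tops}&-1,1,&3r-1\text{ numbers}\le R+4,&R+5,\ R+6\\
&\text{bottoms}&0,1,&3r-1\text{ copies of }R+4,&R+5,\ R+7\\[3pt]
\Gamma'&\text{tops}&-1,2,2,&3r-1\text{ numbers}\le R+4,&R+6\\
&\text{bottoms}&0,5,5,&3r-1\text{ copies of }R+4,&R+7
\end{array}
\]
Termwise comparison shows that $\Gamma$ and $\Gamma'$ are admissible. So they come from tableaux $T,T'$ in one fibre. Counting the terms below each level shows that $\Gamma$ satisfies \eqref{eq:adm} with equality for
\begin{equation}\label{eq:ring}
(j,m)=(1,\,5i+\tfrac52)\quad(0\le i\le r),\qquad(2,\,\tfrac32),\qquad(2,\,R+\tfrac92).
\end{equation}

\textbf{Step 3: the field is not toric.} For an arc system, let $\Sigma$ be the sum of the left sides of \eqref{eq:adm} over the pairs \eqref{eq:ring}. For each word, exactly two of the terms $\chi_j(m)$ of $\Sigma$ in its band have $l'<m<u$, one on each side of the centre. Both $A$ and $A'$ contribute $2$ in total to these two terms.

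Suppose that $\Lambda$ is toric. Lemma~\ref{lem:reverse}, applied to the arc $(u,z)$ of $W_1$, gives an admissible arc system $\Gamma''$ with content $x^Ty_{uz}$. It has the same numbers $\beta_j(m)$ as $\Gamma$, so $\Sigma(\Gamma'')\le\Sigma(\Gamma)$.

The number of arcs passing a gap of an order is determined by the content, and it is zero at both boundaries of each word. So each arc of $\Gamma''$ lies inside a word or inside an increasing stretch outside the words. In an increasing stretch the number of arcs crossing a level is determined by the content. In a word, the number of arcs crossing a level outside $(l',u)$ does not depend on the pairing, because $l$ and $u'$ each occur once. These contributions to $\Sigma$ are therefore the same for $\Gamma''$ and $\Gamma$.

In every word the two arcs at $z$ contribute at least $2$ to the remaining two terms. In $W_1$ the new content forces the arcs $(l,u)$, $(z,l')$ and $(z,u')$, which contribute $4$. Hence $\Sigma(\Gamma'')\ge\Sigma(\Gamma)+2$, a contradiction.
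\end{proof}

\section{Toric degenerations of Schubert varieties}\label{sec:schubert}

Finally, we determine when the degenerations of Theorem~\ref{thm:main} restrict to toric degenerations of Schubert varieties. For the two-block fields $\B_\ell$, the condition below is the one in \cite[Theorem~5.7]{CM20}, where it characterizes when the ideal obtained from $\ini_\wb(G)$ by setting $P_I=0$ for $I\not\le w$ is zero or toric.

\begin{theorem}
Let $k\ge3$, and suppose that $\B^\prec$ is toric for $\Gr(k,n)$. Then $\ini_\wb(G_w)$ is prime if and only if one of the following holds:
\begin{itemize}
\item[(i)] $w_1=1$ or $w_2=w_1+1$;
\item[(ii)] $[w_1]$ is an initial or a final segment of $([w_2],\prec)$.
\end{itemize}
In that case $\ini_\wb(G_w)=J_{\B^\prec}+\langle P_I:I\not\le w\rangle$, so $X(w)$ degenerates to a toric variety.
\end{theorem}

\begin{proof}
Put $J_w=J_{\B^\prec}+\langle P_I:I\not\le w\rangle$. Since the field is toric, $J_w\subseteq\ini_\wb(G_w)$. Call an element of $[w_2]$ \emph{small} if it is at most $w_1$, and \emph{large} otherwise. A column is at most $w$ if and only if its first two entries lie in $[w_2]$ and are not both large, and its entry in each row $r\ge3$ is at most $w_r$.

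Conditions (i) and (ii) both fail exactly when each of the two types occurs at least twice and the type changes at least twice along $\prec$. This happens exactly when $([w_2],\prec)$ can be cut into two segments that each contain both types. Indeed, such a cut exists if the first and last changes of type are not adjacent, and if they are adjacent then one type occurs only once. So (i) and (ii) both fail if and only if there are
\begin{equation}\label{eq:cut}
\text{small $a,b'$ and large $a',b$ with }\{a,a'\}\prec\{b,b'\}.
\end{equation}

Suppose that \eqref{eq:cut} holds. The columns $I=(a,b,w_3,\dots,w_k)$ and $I'=(a',b',w_3,\dots,w_k)$ are at most $w$. Swapping $b$ and $b'$ produces a column that is not. So $P_IP_{I'}\in J_w$. The linear forms in $\ini_\wb(G_w)$ are spanned by the variables indexed by sets that are not at most $w$, so this ideal contains neither factor. Hence it is not prime.

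Suppose that \eqref{eq:cut} has no solution. A swap of two columns that are at most $w$ preserves the bounds on all rows. If it produced an arc $(a',b)$ with both ends large, then the old arcs would be $(a,b)$ and $(a',b')$ with $a,b'$ small, and the other new arc would be $(a,b')$. This would give \eqref{eq:cut}. So swaps preserve the property that all columns are at most $w$. By Theorem~\ref{thm:main} all fibres are connected, so in each fibre either every tableau has this property or none does. It follows that $\KK[P_I]/J_w$ is isomorphic to the algebra generated by the monomials of the columns that are at most $w$. In particular $J_w$ is prime.

We bound the dimension of the affine span of the exponent vectors of these columns. Row $r\ge3$ takes values between $r$ and $w_r$, so it contributes at most $w_r-r$. If $w_1=1$, the first two rows can be filled in only $w_2-1$ ways. In the other cases of (i) and (ii), one of these two rows takes at most $w_1$ values and the other at most $w_2-1$. So the first two rows always contribute at most $w_1+w_2-3$. Thus the projective variety of $J_w$ has dimension at most $\sum_r(w_r-r)=\dim X(w)$, which is the dimension of the variety of $\ini_\wb(G_w)$. As $J_w$ is prime and contained in $\ini_\wb(G_w)$, the two ideals are equal.
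\end{proof}

\end{document}
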